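\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\meq}{\mu_{\mathrm{eq}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title[Condensation on Cantor sets and on skeleta]{Condensation on Cantor sets and on skeleta\\ for Riesz equilibrium problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which sets can support the equilibrium measure of a Riesz $s$-kernel in $\Rd$, and whether a drop in dimension always lands on an integer. For $s<d-3$ and any smooth radial external field, we prove that the equilibrium measure is a mixture of a smooth density and countably many uniform laws on spheres, and we find all possible supports avoiding the origin. If $d-s$ is a multiple of $4$, every rotation invariant compact set occurs, for instance a Cantor set of spheres. Otherwise, isolated spheres and interior points must be dense in the support, and this is the only obstruction. Without symmetry, the support can have any Hausdorff dimension between $\lfloor s\rfloor+3$ and $d$. Supports of non-integer dimension also occur for global minimizers of attractive--repulsive energies, which answers a question going back to Balagu\'e, Carrillo, Laurent and Raoul. In contrast, on a polytope and for $s\le d-2$, the dimension is always $\lceil s\rceil+1$. This proves the first half of a conjecture of Kryvonos and Matzke, and we disprove the second half.
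\end{abstract}

\maketitle

\section{Introduction and main results}

Chafa\"i, Saff and Womersley \cite{CSW} solved the Riesz equilibrium problem in $\Rd$ for $s=d-4$ and the external field $\gamma|x|^\alpha$. For $\alpha<2$ the solution is a mixture of a density on a ball and the uniform law on its boundary, and at $\alpha=2$ it condenses on a sphere. Together with Matzke and Vu \cite{CMSVW}, they then found all the $s$ and $\alpha$ for which the support is one sphere; this requires $s<d-3$. Other explicit solutions are in \cite{CSW0,BFMS}, and in \cite{FM} for attractive--repulsive energies. These works lead to a general question: \emph{on which sets can a Riesz equilibrium measure condense, and is their dimension an integer?}

The basic general result is due to Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR}: for $-2<s<d-2$, the support of a local minimizer has Hausdorff dimension at least $s+2$. They report that no non-integer dimension ever appeared in their simulations. Carrillo and Shu \cite{CS} obtained fractal-like behavior for specially designed kernels, which are not of Riesz type at the origin. For a polytope without external field, Kryvonos and Matzke \cite{KM} recently bounded the dimension from above and conjectured its exact value.

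In this work we classify the supports for all smooth radial fields (Theorem~\ref{th:radial}). We show that non-integer dimensions do occur with an exact Riesz repulsion and a smooth confinement (Theorem~\ref{th:fractal}), and we settle the conjecture on polytopes (Theorem~\ref{th:poly}). One problem is left open, namely whether the \emph{measure}, as opposed to its support, has integer dimension for every smooth non-radial field; see Section~\ref{se:open}.

\subsection{Riesz energy with an external field}

Let $d\ge2$ and $-2<s<d$. We use the kernel
\[
K_s(x):=\frac{1}{s|x|^{s}}\quad\text{if }s\ne0,\qquad K_0(x):=-\log|x|,
\]
which differs from that of \cite{CSW} by a positive factor. A radial function and its profile are denoted by the same letter. A field $V:\Rd\to\R$ is \emph{admissible} if it is continuous and $\liminf_{|x|\to\infty}|x|^{-\alpha}V(x)>0$ for some $\alpha>\max(0,-s)$. The energy
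\[
\iint\big(K_s(x-y)+V(x)+V(y)\big)\,\mu(\dd x)\mu(\dd y)
\]
then has a unique minimizer $\meq$ among probability measures. It has compact support. Writing $U^\mu:=K_s*\mu$, it is characterized, among compactly supported probability measures of finite energy, by the Frostman conditions: for some constant $c$,
\begin{equation}\label{eq:frostman}
U^{\meq}+V\ge c\ \text{ quasi-everywhere},\qquad U^{\meq}+V\le c\ \text{ on }\supp\meq .
\end{equation}
See \cite[Ch.~4]{BHS}, \cite[Sec.~1.1]{CSW} and \cite[Sec.~1.1]{CMSVW}. We use the following notation:
\begin{itemize}
\item $\dS[S]:=\{x\in\Rd:|x|\in S\}$ for $S\subset(0,\infty)$, and $B_r:=\{|x|<r\}$;
\item $\sigma_r$ is the uniform probability measure on the sphere $\{|x|=r\}$;
\item $m_d$ is the Lebesgue measure, $\cH^k$ the Hausdorff measure, and $\dim$ the Hausdorff dimension.
\end{itemize}
``Smooth'' means $C^\infty$, and ``countable'' includes finite.

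\subsection{Classification for radial fields}

\begin{theorem}[Main result]\label{th:radial}
Let $-2<s<d-3$.
\begin{enumerate}[(i)]
\item Let $V$ be admissible, radial, and smooth on $\Rd\setminus\{0\}$. Write $\supp\meq\setminus\{0\}=\dS[S]$. Then, on $\Rd\setminus\{0\}$,
\begin{equation}\label{eq:mixture}
\meq=f\,m_d+\sum_j p_j\,\sigma_{r_j},
\end{equation}
where the sum is countable, and $f$ is smooth on $\dS[\inte S]$ and zero elsewhere.
\item Let $S\subset(0,\infty)$ be compact and non-empty.
\begin{enumerate}[(a)]
\item If $d-s\in\{4,8,12,\dots\}$, then $\dS[S]=\supp\meq$ for some smooth radial admissible $V$.
\item Otherwise, such a field exists if and only if the isolated points and the interior points of $S$ together form a dense subset of $S$.
\end{enumerate}
\item In the setting of (i), if $d-s$ is an even integer and $V$ is real analytic on $\Rd\setminus\{0\}$, then $S\setminus\inte S$ is countable.
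\end{enumerate}
\end{theorem}

Theorem~\ref{th:radial} is proved in Section~\ref{se:radial}. Some comments are in order.
\begin{enumerate}[(1)]
\item By (i), the two ingredients of the mixture found in \cite{CSW} are the only possible ones. The law of the radius has no singular continuous part, so the local dimension of $\meq$ is $d$ or $d-1$ almost everywhere outside the origin.
\item By (ii), the support can nevertheless have any dimension in $[d-1,d]$. For $s=d-4$ it can be exactly $\dS[S]$ with $S\subset[1,2]$ the middle-thirds Cantor set. By (iii), this cannot happen for an analytic radial field.
\item The multiples of $4$ are the values of $d-s$ for which a charged sphere can be held in place from one side only; see Lemma~\ref{le:blocks}.
\item The range $s<d-3$ is the one where spheres can carry mass; compare \cite[Th.~1.1]{CMSVW}.
\end{enumerate}

\subsection{Supports of non-integer dimension}

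For $s=d-4$, the field $|x|^2/d$ sits at the threshold $\alpha=2$ of \cite{CSW}, and its equilibrium measure is $\sigma_1$. Parts (ii) and (iii) below show that arbitrarily small perturbations of this critical problem have fractal supports.

\begin{theorem}[Non-integer dimensions]\label{th:fractal}
Let $m\in\mathbb N$ and $\eta>0$.
\begin{enumerate}[(i)]
\item Let $-2<s<d-3$ and $k:=\lfloor s\rfloor+3$. For every non-empty compact set $A\subset\Rd$ with empty interior, there is a smooth admissible $V$ such that $\supp\meq$ is the union of $A$ and countably many disjoint $k$-dimensional discs. In particular, $\dim\supp\meq$ can be any number in $[k,d]$.
\item Let $d\ge3$ and $s=d-4$. Suppose that either $A=\dS[S]$ with $S\subset(0,1]$ compact and $1\in S$, or $A$ is obtained from $\overline{B_1}$ by removing disjoint open balls contained in $B_1$. Then $A=\supp\meq$ for a field
\[
V(x)=|x|^2/d+\psi(x),\qquad\psi\in C_c^\infty(\Rd),\quad\|\psi\|_{C^m}\le\eta .
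\]
\item Let $C\subset(0,1)$ be compact and non-empty. There is a radial $\omega\in C_c^\infty(\R^3)$, vanishing on $B_1$ and with $\|\omega\|_{C^m}\le\eta$, such that the interaction energy
\[
\mathcal E(\mu):=\iint W(x-y)\,\mu(\dd x)\mu(\dd y),\qquad W(x):=-|x|+|x|^2/3+\omega(x),
\]
has a unique minimizer among probability measures on $\R^3$, up to translation. Its support is $\dS[C\cup\{1\}]$, of dimension $2+\dim C$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:fractal} is proved in Section~\ref{se:fractal}. In (ii) the field can be taken uniformly convex, and $A$ can be the residual set of an Apollonian packing. Part (iii) is in the setting of \cite{BCLR}, with a pure power law near the origin and a global minimizer.

\subsection{Polytopes}

As in \cite{KM}, a \emph{polytope} $E\subset\Rd$ is a finite union of $d$-dimensional compact convex polytopes. Let $\mu_E$ be the probability measure on $E$ of least $K_s$-energy, and let $c_E$ be this energy. Then \cite[Th.~2.5]{KM}
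\begin{equation}\label{eq:frostmanE}
U^{\mu_E}\ge c_E\ \text{ quasi-everywhere on }E,\qquad U^{\mu_E}\le c_E\ \text{ on }\supp\mu_E .
\end{equation}
Let $q\in\{1,\dots,d\}$ and $q-3<s\le q-2$. Kryvonos and Matzke proved that $\mu_E$ is supported on the faces of dimension $q-1$. Their Conjecture~1.4 asserts that $\dim\supp\mu_E=q-1$, which they established for $s\le-1$ and for $s=0$. It also asserts that the support is the whole $(q-1)$-skeleton when $s=q-2$ and $E$ is convex.

\begin{theorem}[Polytopes]\label{th:poly}
Let $-2<s\le d-2$ and $k:=\lceil s\rceil+1$.
\begin{enumerate}[(i)]
\item For every polytope $E$, we have $0<\cH^k(\supp\mu_E)<\infty$, and $\mu_E$ is absolutely continuous with respect to $\cH^k$. In particular $\dim\supp\mu_E=k$.
\item If $s\le d-3$, there is a convex polytope $E$ with a vertex outside $\supp\mu_E$.
\end{enumerate}
\end{theorem}

Thus the first assertion of the conjecture is true, and the second is false for every $q\le d-1$. Theorem~\ref{th:poly} is proved in Section~\ref{se:poly}.

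\section{Remarks and conjectures}

\subsection{Methods}
The main step for Theorem~\ref{th:radial} is Lemma~\ref{le:gap}. The natural operator of the problem, $(-\Delta)^{(d-s)/2}$, is in general nonlocal, and it has no maximum principle. We apply instead the \emph{next integer power} of $-\Delta$. This operator is local, so one may cut the modified potential at high order zeros, and it maps $K_s$ to a kernel that is non-positive off the origin.

The examples are built by choosing the measure first and the field afterwards, a classical device used for instance in \cite{BFMS}. Adding up infinitely many tiny pieces is in the spirit of Schaeffer's examples for the obstacle problem \cite{Sch}. Our one-sided pieces are localized versions of the critical solution of \cite{CSW}.

\subsection{Fields of finite smoothness}
Some regularity is needed in Theorem~\ref{th:radial}(i). Given an integer $0\le m<d-s$, choose $\delta\in(0,1)$ with $s+m<d-1+\delta$. Let $\nu$ be the natural measure on a self-similar Cantor set of dimension $\delta$ in $[1,2]$, and let $\mu:=\int\sigma_r\,\nu(\dd r)$. Then $\mu(B(x,t))\le Ct^{d-1+\delta}$, so $U^\mu\in C^m$. Hence $\mu$ is the equilibrium measure of the $C^m$ field $\zeta-U^\mu$, where $\zeta\ge0$ is smooth, radial, zero on $B_3$, and equal to $|x|^2$ near infinity. On the other hand, our proof that there is no singular continuous part uses only $2\lceil(d-s)/2\rceil<d-s+2$ derivatives of $V$.

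\subsection{What remains open}\label{se:open}
In Theorem~\ref{th:fractal} the support is fractal, but the mass is carried by countably many smooth manifolds. Theorem~\ref{th:radial}(i) shows that this is unavoidable for radial fields. Our proof of that fact cuts space along spheres, and it does not extend to general fields. We therefore leave the following as a conjecture.

\begin{conjecture}
Let $-2<s<d-2$. If $V$ is smooth and admissible, then the local dimension of $\meq$ is almost everywhere an integer larger than $s+2$. If $V$ is moreover real analytic, then $\dim\supp\meq$ is an integer.
\end{conjecture}

\section{Proof of Theorem \ref{th:radial}}\label{se:radial}

Sections~\ref{se:reg}--\ref{se:Z} give the restrictions on $\meq$, and Section~\ref{se:blocks} gives the constructions. Throughout,
\[
\beta:=\frac{d-s}{2}>\frac32,\qquad n:=\lceil\beta\rceil\ge2,\qquad\eps:=n-\beta\in[0,1).
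\]
Note that $2\eps<n-1$.

\subsection{Regularity of the modified potential}\label{se:reg}

Let $V$ be as in (i). By uniqueness, $\mu:=\meq$ is radial. Let $\nu$ be the law of $|x|$ under $\mu$, and set $u:=U^\mu+V-c$. Fix an open interval $J$ with compact closure in $(0,\infty)$, and let $\mu_1$ be the restriction of $\mu$ to $\dS[J]$. Then
\[
u=U^{\mu_1}+V_1,\qquad\text{with $V_1$ smooth on }\dS[J].
\]
The energy bound in the next proof is from \cite{BCLR}. The resulting gain of a derivative is the analogue of Frehse's theorem for the biharmonic obstacle problem \cite{Fr}.

\begin{lemma}\label{le:reg}
We have $u\ge0$ everywhere and $u=0$ on $\supp\mu$. Moreover $u\in H^n_{\mathrm{loc}}(\dS[J])$, and its profile is $C^{n-1}$ on $J$.
\end{lemma}

\begin{proof}
By \eqref{eq:lap}, $K_s$ and $U^\mu$ are superharmonic. Hence $u(x)$ is the limit of the averages of $u$ over small balls centered at $x$, and the first assertion follows from \eqref{eq:frostman}.

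Let $x\in\supp\mu\setminus\{0\}$. Since $u$ is minimal at $x$, we have, for $t>0$,
\[
\int t^{-2}\big(K_s-K_s*\sigma_t\big)(x-y)\,\mu(\dd y)\le t^{-2}\big(V*\sigma_t-V\big)(x).
\]
The integrand is non-negative. Letting $t\to0$, Fatou's lemma and \eqref{eq:lap} give
\[
(d-s-2)\int|x-y|^{-s-2}\mu(\dd y)\le\Delta V(x).
\]
So $\mu_1$ has finite $(s+2)$-energy, that is, $\int|\xi|^{2-2\beta}|\hat\mu_1(\xi)|^2\dd\xi<\infty$. Since $\hat K_s=\kappa|\xi|^{-2\beta}$ away from $0$, the high frequency part of $U^{\mu_1}$ lies in $H^{\beta+1}\subset H^n$. Its low frequency part is smooth. The last assertion is the one-dimensional Sobolev embedding.
\end{proof}

\subsection{An inequality in every gap}

Let $S'$ be the set of accumulation points of $S$ in $(0,\infty)$. By Rolle's theorem, a continuous derivative of $u$ vanishes at each point of $S'$. In particular
\begin{equation}\label{eq:jets}
u=u'=\dots=u^{(n-1)}=0\quad\text{on }S'.
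\end{equation}
A \emph{gap} is an interval $(a,b)$ with $a,b\in S'$ and $(a,b)\cap S'=\varnothing$. It may contain infinitely many isolated points of $S$. With the constants $\kappa,c_\eps>0$ of Lemma~\ref{le:kernel}, set
\[
F:=(-\Delta)^nV_1,\qquad
G(x):=\begin{cases}\kappa c_\eps\displaystyle\int\frac{\mu_1(\dd y)}{|x-y|^{d+2\eps}}&\text{if }\eps>0,\\[1ex] 0&\text{if }\eps=0.\end{cases}
\]
By Lemma~\ref{le:kernel}, $(-\Delta)^nu=F-G$ on $\dS[J]\setminus\supp\mu$.

\begin{lemma}\label{le:gap}
If $(a,b)$ is a gap and $[a,b]\subset J$, then $G(x)\le F(x)$ for some $x$ with $a<|x|<b$.
\end{lemma}

\begin{proof}
Let $\phi:=u\mathbf 1_{\{a<|x|<b\}}\ge0$. If $\phi\equiv0$, then $F=G$ at any point of this shell outside $\supp\mu$. Such points exist because $S\cap(a,b)$ is countable.

Suppose now that $\phi\not\equiv0$. By Lemma~\ref{le:reg} and \eqref{eq:jets}, $\phi\in H^n(\Rd)\cap C_c^{n-1}(\Rd)$, and $\nabla^n\phi=\mathbf 1_{\{a<|x|<b\}}\nabla^nu$. Here $\nabla^n$ is the full tensor of derivatives of order $n$. For a test function $\varphi$, Lemma~\ref{le:kernel} gives
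\[
\int\nabla^nU^{\mu_1}\cdot\nabla^n\varphi\,\dd x=\kappa\int(-\Delta)^\eps\varphi\,\dd\mu_1 .
\]
This extends to $\varphi=\phi$ by mollification. Indeed, the left side is continuous for the $H^n$ norm, and $(-\Delta)^\eps\phi$ is continuous because $2\eps<n-1$.

At a point $y\in\supp\mu$, the non-negative function $\phi$ vanishes. Therefore $(-\Delta)^\eps\phi(y)$ equals $-c_\eps\int\phi(x)|x-y|^{-d-2\eps}\dd x$ if $\eps>0$, and equals $0$ if $\eps=0$. By Tonelli's theorem,
\[
0\le\int|\nabla^n\phi|^2\dd x=\int\nabla^nu\cdot\nabla^n\phi\,\dd x=\int\phi\,(F-G)\,\dd x .
\]
Hence $F<G$ cannot hold on the whole shell.
\end{proof}

\subsection{Limits of gaps}\label{se:Z}

Let $Z\subset S'$ be the set of $r>0$ such that every neighborhood of $r$ contains a gap. If $r\in S'\setminus Z$, then $S'$ meets a small interval around $r$ in an interval, possibly reduced to $\{r\}$. So $r$ is either interior to $S$ or an endpoint of a component of $(0,\infty)\setminus S'$. Since $S\setminus S'$ is countable,
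\begin{equation}\label{eq:countable}
S\setminus(Z\cup\inte S)\ \text{ is countable.}
\end{equation}

\begin{lemma}\label{le:Z}
If $\beta$ is not an even integer, then $\nu(Z)=0$. If $\beta$ is an even integer, then the restriction of $\nu$ to $Z$ is purely atomic.
\end{lemma}

\begin{proof}
It suffices to work in $Z\cap J$. The functions $F$ and $G$ are radial, $F$ is continuous, and $G$ is lower semi-continuous. Lemma~\ref{le:gap} therefore gives
\begin{equation}\label{eq:GF}
G\le F\quad\text{on }\dS[Z\cap J].
\end{equation}

\emph{Case $\eps>0$.} For $x\in\dS[Z\cap J]$ we have $G(x)<\infty$, and hence $\mu(B(x,t))=O(t^{d+2\eps})$ as $t\to0$. By Lemma~\ref{le:diff}, such points form a $\mu$-null set.

\emph{Case $\eps=0$.} Now $\beta=n$, $F=(-\Delta)^nV$, and $(-\Delta)^nu=\kappa\mu+F$. For the profile, this reads
\begin{equation}\label{eq:ode}
(-1)^nu^{(2n)}+\sum_{i=1}^{2n-1}a_i(r)\,u^{(i)}=\frac{\kappa\,\nu}{|\dS^{d-1}|\,r^{d-1}}+F,
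\end{equation}
with smooth coefficients $a_i$. Thus $u\in C^{2n-2}$ and $u^{(2n-1)}$ is locally of bounded variation. The latter function jumps exactly on the set $N$ of atoms of $\nu$, and its jumps have the sign of $(-1)^n$.

Let $r\in S'$. By Rolle's theorem, $u^{(i)}(r)=0$ for $i\le2n-2$. Moreover, the zeros of $u^{(2n-2)}$ accumulate at $r$ on any side where $S$ does. So the one-sided limit of $u^{(2n-1)}$ on that side is $0$.

In particular $u^{(2n-1)}=0$ on $S'\setminus N$. By Lemma~\ref{le:BV}, the measure $u^{(2n)}$ vanishes on $S'\setminus N$, and then so does the right side of \eqref{eq:ode}. Since $F\ge0$ on $Z$ by \eqref{eq:GF}, we get $\nu(Z\setminus N)=0$.

Finally, let $r\in S'\cap N$. One of the one-sided limits of $u^{(2n-1)}$ at $r$ is zero. On the other side, we then have
\[
u(r\pm t)\sim(-1)^nC\,t^{2n-1}\quad\text{as }t\to0^+,\qquad\text{with }C>0 .
\]
Since $u\ge0$, the integer $n$ is even.
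\end{proof}

\begin{proof}[Proof of (i)]
On $\dS[J\cap\inte S]$ we have $u=0$, so $\kappa(-\Delta)^\eps\mu_1=-F$ is smooth there. By elliptic regularity for $(-\Delta)^\eps$, the measure $\mu_1$ has a smooth density on this open set. By \eqref{eq:countable} and Lemma~\ref{le:Z}, the restriction of $\nu$ to $S\setminus\inte S$ is purely atomic. This gives \eqref{eq:mixture}.
\end{proof}

\begin{proof}[Proof of necessity in (ii)(b)]
Suppose that an open interval $I$ meets $S$ but contains neither isolated nor interior points of $S$. Then $S\cap I\subset Z$, by the discussion before \eqref{eq:countable}. Since $\beta$ is not an even integer, $\nu(I)=0$. This contradicts $I\cap S\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of (iii)]
Here $\eps=0$, and $F=(-\Delta)^nV$ is analytic on $(0,\infty)$. Let $r\in S'$. We claim that $F$ takes negative values in every neighborhood of $r$.

Suppose not, and consider a side of $r$ on which $S$ accumulates. On that side, $(-\Delta)^nu=\kappa\mu+F$ is a non-negative measure near $r$, and it charges every open interval ending at $r$. Also, the one-sided limits at $r$ of $u,u',\dots,u^{(2n-1)}$ all vanish. We invert $\Delta=r^{1-d}\partial_r\,r^{d-1}\partial_r$ with zero Cauchy data, $n$ times, and find $(-1)^nu>0$ near $r$ on that side. This is impossible, since zeros of $u$ accumulate there.

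Thus, if $Z\neq\varnothing$, then $F\not\equiv0$ and $F\le0$ on $Z$. By \eqref{eq:GF}, $Z\subset\{F=0\}$, which is countable. We conclude by \eqref{eq:countable}.
\end{proof}

\subsection{Building blocks}\label{se:blocks}

Let $A\subset\Rd$ be compact. A \emph{block for $A$} is a pair $(\lambda,w)$ made of a probability measure $\lambda$ supported in $A$ and a function $w\in C_c(\Rd)$ such that
\[
w\ge0,\qquad w=0\ \text{ on }A,\qquad w-U^\lambda\in C^\infty(\Rd).
\]

\begin{lemma}[Gluing]\label{le:glue}
Let $(\lambda_j,w_j)_{j\ge1}$ be countably many blocks for $A$, let $m\in\mathbb N$ and $\eta>0$. There are $p_j>0$ with $\sum p_j\le\eta$ such that, with $\mu':=\sum p_j\lambda_j$ and $w:=\sum p_jw_j$, the function $w$ is continuous and $v:=w-U^{\mu'}$ is smooth, with $\|v\|_{C^m(B_3)}\le\eta$.

If the union of the supports of the $\lambda_j$ is dense in $A$, then $A=\supp\meq$ for some smooth admissible $V$. This field is radial if the blocks are radial.
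\end{lemma}

\begin{proof}
Choose $p_j>0$ such that
\[
p_j\big(1+\|w_j\|_\infty+\|w_j-U^{\lambda_j}\|_{C^{m+j}(B_{j+3})}\big)\le2^{-j}\eta .
\]
This gives the first assertion. For the second, set $\delta:=\sum p_j$, $\mu:=\mu'/\delta$ and $V:=v/\delta+\zeta$. Here $\zeta\ge0$ is smooth, radial, zero on a ball containing $A$, and equal to $|x|^2$ near infinity. The potential $U^\mu$ is continuous and bounded above, so $\mu$ has finite energy and $V$ is admissible. Moreover $U^\mu+V=w/\delta+\zeta$ is non-negative and vanishes on $A=\supp\mu$. By \eqref{eq:frostman}, $\mu=\meq$.
\end{proof}

\begin{lemma}\label{le:blocks}
Let $-2<s<d-3$. In each of the following cases, there is a block $(\lambda,w)$ for $A$.
\begin{enumerate}[(a)]
\item $\lambda$ has a smooth density and is supported in $A$.
\item $\lambda=\sigma_a$, and $A$ coincides with the sphere $\{|x|=a\}$ in a neighborhood of this sphere.
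\item $\beta$ is an even integer, $\lambda=\sigma_a$, the sphere $\{|x|=a\}$ lies in $A$, and for some $h>0$ the set $A$ misses one of the two shells $\dS[(a,a+h)]$ and $\dS[(a-h,a)]$.
\item $s+2<k<d$, the measure $\lambda$ has a smooth compactly supported density on a $k$-plane, and $A$ coincides with $\supp\lambda$ in a neighborhood of $\supp\lambda$.
\end{enumerate}
The block is radial when $\lambda$ is radial.
\end{lemma}

\begin{proof}
In case (a), take $w=0$. In the other cases we take $w=\chi\,(U^\lambda-g)$. Here $\chi\geq0$ is a smooth cutoff, equal to $1$ near $\supp\lambda$ and supported in a small neighborhood of it (radial in cases (b) and (c)), and $g$ is smooth on this neighborhood. Since $U^\lambda$ is smooth outside $\supp\lambda$, the function $w-U^\lambda$ is smooth. It remains to choose $g$ so that $U^\lambda-g$ is non-negative near $\supp\lambda$ and zero on $A$ there.

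(b) Since $s+2<d-1$, the integral $\int|x-y|^{-s-2}\sigma_a(\dd y)$ is bounded. So $U:=U^{\sigma_a}$ has bounded second derivatives. Take $g(r):=U(a)+U'(a)(r-a)-C(r-a)^2$ with $C$ large.

(c) We have $(-\Delta)^nU=\kappa\sigma_a$ for $U:=U^{\sigma_a}$. On each side of $a$, the profile solves a linear equation with analytic coefficients. So it coincides, on the left and on the right, with functions $g_-$ and $g_+$ that are analytic near $a$. As in \eqref{eq:ode},
\[
g_+(r)-g_-(r)\sim(-1)^nC\,(r-a)^{2n-1}\quad\text{as }r\to a,\qquad\text{with }C>0 .
\]
Since $n$ is even, $U=\max(g_-,g_+)$ near $a$. Take $g=g_-$ if $A$ misses the outer shell, and $g=g_+$ otherwise.

(d) Write $x=(x',x'')\in\R^k\times\R^{d-k}$, the plane being $\{x''=0\}$. The function $t\mapsto K_s(\sqrt{\rho^2+t})$ is convex, with derivative $-\rho^{-s-2}/2$ at $t=0$. Hence
\[
U^\lambda(x',x'')\ge U^\lambda(x',0)-\frac{|x''|^2}{2}\int\frac{\lambda(\dd y')}{|x'-y'|^{s+2}}\ge U^\lambda(x',0)-C|x''|^2,
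\]
because $s+2<k$. The right side is smooth, and we take it as $g$.
\end{proof}

\begin{proof}[End of the proof of (ii)]
Let $A:=\dS[S]$. Countably many radial blocks of type (a) have supports covering $\dS[\inte S]$. To obtain sufficiency in (ii)(b), add a block of type (b) for each isolated point of $S$, and apply Lemma~\ref{le:glue}.

For (ii)(a), add instead a block of type (c) for each point of the countable set
\[
L:=\{a\in S:(a,a+h)\cap S=\varnothing\text{ for some }h>0\}.
\]
The set $L\cup\inte S$ is dense in $S$. Indeed, let $r\in S$ and $h>0$. Either $(r,r+h)\subset S$, or there is $r'\in(r,r+h)\setminus S$, and then $\max(S\cap[r,r'])\in L$. So Lemma~\ref{le:glue} applies again.
\end{proof}

\section{Proof of Theorem \ref{th:fractal}}\label{se:fractal}

\subsection{Arbitrary dimensions}
We have $s+2<k\le d-1$. For each $i\ge1$, take a finite $(1/i)$-net of $A$, and move each of its points by less than $1/i$ into $\Rd\setminus A$, keeping all the chosen points distinct. This gives a discrete subset of $\Rd\setminus A$ whose set of accumulation points is $A$. Surround these points by disjoint closed balls that avoid $A$ and have radii tending to $0$. Inside each ball, choose a concentric closed $k$-disc $D_j$ of half the radius.

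The set $A^*:=A\cup\bigcup_jD_j$ is compact, and $\bigcup_jD_j$ is dense in it. Each $D_j$ is the support of a block of type (d) for $A^*$. By Lemma~\ref{le:glue}, $A^*=\supp\meq$ for a smooth admissible field. Finally $\dim A^*=\max(k,\dim A)$, and compact sets with empty interior exist in every dimension between $0$ and $d$. This proves (i).

\subsection{Perturbations of the critical field}\label{se:pert}
Let $s=d-4$, and set
\[
V_0:=|x|^2/d,\qquad u_0:=U^{\sigma_1}+V_0-K_s(1).
\]
By \eqref{eq:lap} and Newton's theorem, $\Delta u_0=2-2\min(1,|x|^{2-d})$. Also $u_0(0)=0$. Hence $u_0=0$ on $\overline{B_1}$ and $u_0>0$ outside, which is the critical case of \cite[Th.~1.2]{CSW}. In particular $u_0\ge c_0|x|^2$ for $|x|\ge2$, with $c_0>0$.

There are countably many blocks for $A$ whose supports, together with the unit sphere, are dense in $A$. For $A=\dS[S]$, use the radial blocks from the proof of Theorem~\ref{th:radial}(ii)(a), omitting the one at $a=1$. In the other case, use blocks of type (a) in $\inte A$, and translates of blocks of type (c) on the boundaries of the removed balls. Density holds because a segment from a point of $A$ to a point outside $A$ meets one of these boundaries or the unit sphere.

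Let $\mu',w,v$ be given by Lemma~\ref{le:glue} with a small parameter $\eta'$, and let $\delta:=\mu'(\Rd)\le\eta'$. Fix a smooth radial cutoff $\chi$, equal to $1$ on $B_2$ and supported in $B_3$. Set
\[
\mu:=(1-\delta)\sigma_1+\mu',\qquad\psi:=\chi\,(v-\delta V_0),\qquad c:=(1-\delta)K_s(1).
\]
Then $\supp\mu=A$, $\|\psi\|_{C^m}=O(\eta')$, and
\[
U^\mu+V_0+\psi-c=(1-\delta)u_0+U^{\mu'}+\delta V_0+\psi .
\]
On $B_2$, the right side equals $(1-\delta)u_0+w$, which is non-negative and vanishes on $A$. For $|x|\ge2$ we have $U^{\mu'}\ge-C\delta|x|$, because $s\ge-1$. So, for $\eta'$ small,
\begin{equation}\label{eq:slack}
U^\mu+V_0+\psi\ge c+c_0\qquad\text{for }|x|\ge2 .
\end{equation}
By \eqref{eq:frostman}, $\mu$ is the equilibrium measure of $V_0+\psi$. This proves (ii).

\subsection{Attractive--repulsive energies}
Let $d=3$ and $s=-1$, so that $K_s=-|x|$. We may assume that $m\ge4$. Apply Section~\ref{se:pert} to $S=C\cup\{1\}$, with $m+1$ in place of $m$ and with $\eta'\le1/2$ small. Then $\psi$ is radial, and $\mu'=\int\sigma_\rho\,\nu'(\dd\rho)$ with $\nu'$ supported in $C$. The idea is to produce the field $\psi$ as a convolution $\omega*\mu$.

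We first make the field vanish near the origin. Fix a smooth radial $\chi_0:\R^3\to[0,1]$, equal to $1$ near $0$ and supported in $\{|x|<\min C\}$. Set
\[
\tilde\psi:=(1-\chi_0)(\psi-\|\psi\|_\infty),\qquad\tilde c:=c-\|\psi\|_\infty .
\]
We have $\tilde\psi\ge\psi-\|\psi\|_\infty$, with equality on $\supp\mu$. Hence $U^\mu+V_0+\tilde\psi\ge\tilde c$, with equality on $\supp\mu$.

For a radial function $\omega$ on $\R^3$ and $\Phi(t):=\int_0^t\tau\,\omega(\tau)\,\dd\tau$, we have
\begin{equation}\label{eq:shell}
(\omega*\sigma_\rho)(r)=\frac{\Phi(r+\rho)-\Phi(|r-\rho|)}{2r\rho}.
\end{equation}
We look for $\Phi$ vanishing on $(-\infty,1]$. The absolute value in \eqref{eq:shell} can then be dropped for $\rho\le1$. With $t=r+1$, the equation $\omega*\mu=\tilde\psi$ becomes $\Phi=\Phi_0+T\Phi$, where
\begin{align*}
\Phi_0(t)&:=\frac{2}{1-\delta}\,(t-1)\,\tilde\psi(t-1)\,\mathbf 1_{t>1},\\
T\Phi(t)&:=\Phi(t-2)-\frac1{1-\delta}\int\frac{\Phi(t-1+\rho)-\Phi(t-1-\rho)}{\rho}\,\nu'(\dd\rho).
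\end{align*}
The function $\Phi_0$ is smooth, since $\tilde\psi$ vanishes near $0$. The operator $T$ is a combination of delays of length at least $1-\max C>0$, with total weight at most $1+2/\min C$. Hence $\Phi:=\sum_{i\ge0}T^i\Phi_0$ is a locally finite sum. It is smooth, it vanishes on $(-\infty,1]$, it solves the equation, and $\|\Phi\|_{C^{m+1}([0,5])}=O(\eta')$.

Set $\omega(x):=\theta(|x|)\,\Phi'(|x|)/|x|$, where $\theta$ is a fixed smooth cutoff, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. Then $\omega=0$ on $B_1$, $\|\omega\|_{C^m}=O(\eta')$, and $\omega*\mu=\tilde\psi$ on $B_3$. Outside $B_3$ we use \eqref{eq:slack}. For $\eta'$ small, we obtain $U^\mu+V_0+\omega*\mu\ge\tilde c$ on $\R^3$, with equality on $\supp\mu$. Since $\mu$ is centered, the left side differs from $W*\mu$ by a constant. Thus $W*\mu$ is minimal on $\supp\mu$.

Let $\tilde\mu$ be a probability measure with $\mathcal E(\tilde\mu)<\infty$. It has a finite second moment, and after a translation it is centered. The signed measure $\varrho:=\tilde\mu-\mu$ has zero mass and zero mean, so $\iint|x-y|^2\varrho(\dd x)\varrho(\dd y)=0$. The Fourier transform of $-|x|$ in $\R^3$ is $8\pi|\xi|^{-4}$. Therefore
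\[
\mathcal E(\tilde\mu)-\mathcal E(\mu)=2\int W*\mu\,\dd\varrho+\frac1{(2\pi)^3}\int\Big(\frac{8\pi}{|\xi|^4}+\hat\omega(\xi)\Big)|\hat\varrho(\xi)|^2\,\dd\xi .
\]
The first term is non-negative. For $\eta'$ small we have $|\xi|^4|\hat\omega(\xi)|\le\|\Delta^2\omega\|_{L^1}<8\pi$, so the second term is positive unless $\varrho=0$. This proves (iii).

\section{Proof of Theorem \ref{th:poly}}\label{se:poly}

Write $\mu:=\mu_E$, $U:=U^\mu$ and $c:=c_E$. Triangulate $E$, so that it is the union of the $d$-simplices of a finite simplicial complex. We treat in turn the relatively open simplices of dimension larger than $k$, equal to $k$, and smaller than $k$. Note that $k-2<s\le k-1$ and $k\le d-1$. If $q>s$, then a set of zero capacity in a $q$-plane is $\cH^q$-null. So \eqref{eq:frostmanE} gives $U\ge c$ almost everywhere on every $q$-dimensional disc contained in $E$.

\subsection{Simplices of dimension larger than $k$}
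The following superharmonicity argument recovers the upper bound of \cite{KM}, in the form that we need.

\begin{lemma}\label{le:high}
Let $D\subset E$ be an open disc with center $x$ in a $q$-plane $P$, where $q\ge s+2$. If $U(x)\le c$, then $\mu$ is carried by $P\setminus D$.
\end{lemma}

\begin{proof}
By \eqref{eq:lap}, $K_s(\cdot-y)$ is superharmonic on $P$ for every $y\in\Rd$. It is not harmonic on $D$ if $y\notin P$ or if $y\in D$. So its mean over $D$ is at most $K_s(x-y)$, with strict inequality unless $y\in P\setminus D$. The mean of $U$ over $D$ is at least $c\ge U(x)$. Hence equality holds for $\mu$-almost every $y$.
\end{proof}

A point of $\supp\mu$ cannot be the center of such a disc. Thus $\supp\mu$ lies in the $k$-skeleton of the triangulation, and $\cH^k(\supp\mu)<\infty$. This proves (i) when $k=0$. In the next two steps we assume $k\ge1$, that is, $s>-1$. We will use the elementary bound
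\begin{equation}\label{eq:gain}
K_s(\rho)-K_s\big(\sqrt{\rho^2+t^2}\big)=\int_\rho^{\sqrt{\rho^2+t^2}}\tau^{-s-1}\dd\tau\ge c_1t^{-s},\qquad0\le\rho\le t,
\end{equation}
where $c_1>0$ depends only on $s$.

\subsection{Simplices of dimension $k$}
This step is the usual density bound for the fractional obstacle problem; compare \cite{CDM}.

\begin{lemma}\label{le:mid}
On each open $k$-simplex $\Sigma$, the measure $\mu$ has a locally bounded density with respect to $\cH^k$.
\end{lemma}

\begin{proof}
Identify the plane of $\Sigma$ with $\R^k$. Set $\lambda:=\mu|_\Sigma$ and $\theta:=(k-s)/2\in[1/2,1)$. The measure $\mu-\lambda$ is supported on the other closed $k$-simplices and on the boundary of $\Sigma$. So $U^{\mu-\lambda}$ is smooth on $\Sigma$.

Let $x\in\supp\lambda$ range over a compact subset of $\Sigma$, and for $z\in\R^k$ set
\[
H(z):=2U^\lambda(x)-U^\lambda(x+z)-U^\lambda(x-z).
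\]
By \eqref{eq:frostmanE}, $H(z)\le C|z|^2$ for almost every small $z$. For all $z$, we have $H(z)\le C-2K_s(|z|+\operatorname{diam}E)$. Since $\theta<1$ and $-s<2\theta$, it follows that $\int H_+(z)|z|^{-k-2\theta}\dd z\le C$, uniformly in $x$. By \eqref{eq:gain} and Lemma~\ref{le:poisson},
\[
c_1t^{-s}\lambda(B(x,t))\le U^\lambda(x)-P_t*U^\lambda(x)=\frac12\int P_t(z)H(z)\,\dd z\le Ct^{2\theta}.
\]
Thus $\lambda(B(x,t))\le Ct^k$ for all $t>0$, which proves the lemma.
\end{proof}

\subsection{Simplices of dimension smaller than $k$}

\begin{lemma}\label{le:low}
If $\Sigma$ is an open simplex of dimension $j\le k-1$, then $\mu(\Sigma)=0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda:=\mu|_\Sigma\ne0$, and set $\lambda':=\mu-\lambda$. Since $j<s+1$, we can fix $b\in(j,s+1)$. By Lemma~\ref{le:diff}, there is $x\in\Sigma\cap\supp\lambda$ such that, as $r\to0$,
\[
M(r):=\frac{\lambda(B(x,r))}{r^{b}}\to\infty\qquad\text{and}\qquad\frac{\lambda'(B(x,r))}{\lambda(B(x,r))}\to0 .
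\]
Since $M$ is bounded away from $r=0$, there are arbitrarily small $t$ such that $M(r)\le2M(t)$ for all $r\ge t$. We consider only such values of $t$.

Let $Q$ be a $d$-simplex having $\Sigma$ as a face. The tangent cone of $Q$ at $x$ is invariant under translations parallel to $\Sigma$. So its interior contains a unit vector $e$ orthogonal to $\Sigma$. For some $a\in(0,1)$ and all small $t$, the ball $B(x+te,at)$ lies in $\inte Q$, and hence misses $\supp\mu$. The potential is continuous on this ball, so $U(x+te)\ge c\ge U(x)$. In other words,
\[
\int\Gamma\,\dd\mu\ge0,\qquad\Gamma(y):=K_s(x+te-y)-K_s(x-y).
\]
Since $e$ is orthogonal to $\Sigma$, we have $\Gamma\le0$ on $\Sigma$, and \eqref{eq:gain} gives $\int\Gamma\,\dd\lambda\le-c_1M(t)\,t^{b-s}$.

For $y\in\supp\mu$ we have $\Gamma(y)\le Ct\max(t,|x-y|)^{-s-1}$. This follows from $|x+te-y|\ge at$ if $|x-y|\le2t$, and from the mean value theorem otherwise. Given $\gamma>0$, choose $r_\gamma>0$ such that $\lambda'(B(x,r))\le\gamma\lambda(B(x,r))$ for $r\le r_\gamma$. Then
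\[
\int\Gamma\,\dd\lambda'\le Ct\int_t^\infty\frac{\lambda'(B(x,r))}{r^{s+2}}\,\dd r\le C'\gamma\,M(t)\,t^{b-s}+C_\gamma t,
\]
where $C'$ does not depend on $\gamma$. Taking $\gamma=c_1/(2C')$, we get $M(t)\,t^{b-s-1}\le2C_\gamma/c_1$. This is absurd as $t\to0$, because $b<s+1$.
\end{proof}

By the three lemmas, $\mu$ is carried by the open $k$-simplices, and it is absolutely continuous there. In particular $\cH^k(\supp\mu)>0$. This proves (i).

\subsection{An uncharged vertex}
Let $s\le d-3$ and $E_0:=[-1,1]^d$. For $t>0$, let $E_t$ be the convex hull of $E_0$ and the point $a_t:=(1+t,0,\dots,0)$, which is a vertex of $E_t$.

By symmetry, $\mu_{E_0}$ is not carried by the plane $\{x_1=1\}$. Lemma~\ref{le:high} with $q=d-1$ therefore gives $U^{\mu_{E_0}}(a_0)>c_{E_0}$. Next, $c_{E_t}\le c_{E_0}$. By lower semi-continuity of the energy and uniqueness, $\mu_{E_t}\to\mu_{E_0}$ weakly as $t\to0$. Lower semi-continuity of the kernel then gives
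\[
\liminf_{t\to0}U^{\mu_{E_t}}(a_t)\ge U^{\mu_{E_0}}(a_0)>c_{E_0}.
\]
So $U^{\mu_{E_t}}(a_t)>c_{E_t}$ for small $t$, and $a_t\notin\supp\mu_{E_t}$ by \eqref{eq:frostmanE}. This proves (ii).

\appendix
\section{Standard facts}

Let $\Delta_P$ be the Laplacian along a $q$-plane $P$, and let $z_P$ be the component of $z$ parallel to $P$. A direct computation gives, for $z\ne0$,
\begin{equation}\label{eq:lap}
\Delta_PK_s(z)=-\Big(q-(s+2)\frac{|z_P|^2}{|z|^2}\Big)|z|^{-s-2};\qquad\text{in particular}\quad\Delta K_s=-(d-s-2)|z|^{-s-2}.
\end{equation}

\begin{lemma}[{see \cite[Ch.~I]{Lan}}]\label{le:kernel}
Let $-2<s<d$. There is $\kappa>0$ such that $\hat K_s(\xi)=\kappa|\xi|^{s-d}$ for $\xi\ne0$. If $(d-s)/2=n-\eps$ with $n\in\mathbb N$ and $0\le\eps<1$, then $K_s*(-\Delta)^n\varphi=\kappa(-\Delta)^\eps\varphi$ for all $\varphi\in C_c^\infty(\Rd)$. Here $(-\Delta)^0$ is the identity and, for $0<\eps<1$ and some $c_\eps>0$,
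\[
(-\Delta)^\eps\varphi(y)=c_\eps\,\mathrm{p.v.}\!\int\frac{\varphi(y)-\varphi(x)}{|x-y|^{d+2\eps}}\,\dd x .
\]
\end{lemma}

\begin{lemma}[{differentiation of measures, see \cite[Ch.~2]{Mat}}]\label{le:diff}
Let $\lambda$ be a finite measure carried by a $j$-plane of $\Rd$, where $0\le j\le d$. Let $\lambda'$ be a finite measure singular with respect to $\lambda$. Then, for $\lambda$-almost every $x$,
\[
\liminf_{r\to0}\frac{\lambda(B(x,r))}{r^j}>0\qquad\text{and}\qquad\lim_{r\to0}\frac{\lambda'(B(x,r))}{\lambda(B(x,r))}=0 .
\]
\end{lemma}

\begin{lemma}[{see \cite[Prop.~3.92]{AFP}}]\label{le:BV}
If $g$ has bounded variation on an interval, then the measure $|g'|$ gives no mass to the set of points where $g$ is continuous and equal to $0$.
\end{lemma}

The last lemma concerns the Poisson kernel of Caffarelli and Silvestre \cite{CaS}.

\begin{lemma}\label{le:poisson}
Let $k\ge1$, $k-2<s\le k-1$ and $\theta:=(k-s)/2$. Let $P_t(z):=b_0\,t^{2\theta}(|z|^2+t^2)^{-k/2-\theta}$, where $b_0$ makes $P_t$ a probability density on $\R^k$. Then
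\[
(P_t*K_s)(x)=K_s\big(\sqrt{|x|^2+t^2}\big),\qquad x\in\R^k .
\]
\end{lemma}

\begin{proof}
If $s=0$, then $k=1$, and this is the Poisson formula for $\log|z|$. Otherwise, set $X:=(x,t)$ and $X^*:=X/|X|^2$. Substitute $z=y/|y|^2$, and use $|X-z|=|X|\,|X^*-y|/|y|$ and $k+2\theta+s=2k$. This gives
\[
\int P_t(x-z)|z|^{-s}\dd z=\frac{b_0t^{2\theta}}{|X|^{k+2\theta}}\int\frac{\dd y}{|X^*-y|^{k+2\theta}}=\frac{t^{2\theta}}{|X|^{k+2\theta}}\Big(\frac{t}{|X|^2}\Big)^{-2\theta}=|X|^{-s}.\qedhere
\]
\end{proof}

\end{document}
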